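\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wh}{\widehat}
\newcommand{\K}{\mathbb K}

\newtheorem*{thmMain}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conway's potential function and the full twist]
{On Conway's potential function\\ and the full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang characterized the Conway potential function (CPF) of colored links by five skein axioms.
We give a short proof of his theorem.
Modulo the two-string axiom, the three-string axiom factors as $(z-1)q=0$,
where $z$ is the full twist and $q$ has three terms.
CPF satisfies the factored relation because $z$ is a scalar in the reduced Gassner representation.
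Read as a recursion, the same relation gives the reduction of braids needed for uniqueness.
The table of minors and the nine-case analysis of the original proof both disappear.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $\mathbf T$ of independent variables, called colors, and put $\K=\mathbb C(\mathbf T)$.
A \emph{colored link} is an oriented link in $S^3$ with a color attached to each component.
Colors may repeat, and isotopies must preserve colors and orientations.
The \emph{Conway potential function} (CPF) is an isotopy invariant $\nabla_L\in\K$
which removes the indeterminacy of the multi-variable Alexander polynomial.
Conway \cite{Co} proposed it, Hartley \cite{H} constructed it,
and Murakami \cite{M1,M2} described it by local relations.
Jiang \cite{J} later found a simpler list of relations, which we state in braid notation.

Braids are read and oriented downwards.
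The generator $\sigma_i$ is a positive crossing, so its right-hand strand passes over.
We write $[x]=x-x^{-1}$.
Let $\beta_1,\dots,\beta_k$ be braids with the same permutation.
An invariant $f$ \emph{satisfies the relation} $\sum C_h\beta_h=0$ if $\sum C_hf(L_{\beta_h})=0$
whenever the colored links $L_{\beta_h}$ agree outside a box and $L_{\beta_h}$ meets the box in $\beta_h$.
In the coefficients $C_h$, the letters $a,b,c$ denote the colors at the top of the box, from left to right.
They need not be distinct.

\begin{thmMain}[Jiang \cite{J}]
CPF is the only $\K$-valued invariant of colored links with the following five properties.
It satisfies the relations
\begin{gather*}
\sigma_1^2+\sigma_1^{-2}-(ab+a^{-1}b^{-1})=0, \tag{II}\\[1ex]
\begin{aligned}
&[bc]\,(\sigma_1\sigma_2^{-1}\sigma_1^{-1}+\sigma_1^{-1}\sigma_2\sigma_1)
-[ab]\,(\sigma_1^{-1}\sigma_2^{-1}\sigma_1+\sigma_1\sigma_2\sigma_1^{-1})\\
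&\qquad+[a/c]\,(\sigma_1\sigma_2\sigma_1+\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1})=0,
\end{aligned}\tag{III}
\end{gather*}
and moreover:
\begin{itemize}
\item[(IO)] it vanishes on the split union of a nonempty link and an unknot;
\item[($\Phi$)] it is multiplied by $[t]$ when a positive meridian, of any color, is added to a component of color $t$;
\item[(H)] it equals $1$ on the positive Hopf link, with any colors.
\end{itemize}
\end{thmMain}

The theorem has since been used to identify other invariants with CPF \cite{CE,Ha}.
That CPF satisfies (II), (IO), ($\Phi$) and (H) is classical (see \cite{H} and \cite[p.~126]{M2}),
and we take it as known, as does \cite{J}.
Two things need proof: CPF satisfies (III), and the axioms leave no other choice.
We derive both from the observation that, given (II), axiom (III) is equivalent to
\[
(z-1)\bigl([bc]\,\sigma_1^2-[ab]\,\sigma_2^2+[a/c]\bigr)=0,
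\tag{III$^*$}
\]
where $z=(\sigma_1\sigma_2\sigma_1)^2$ is the full twist.
We have not found this factorization in the literature.

Our proof compares with earlier work as follows.

(A) In \cite{J}, axiom (III) is verified by expanding six determinants and tabulating $120$ coefficients.
Here the two factors of (III$^*$) do the work.
The first kills the two-dimensional Gassner representation, and the second kills two characters.

(B) Uniqueness rests on a spanning lemma for three-string braids.
Its proof in \cite{J} has nine cases, one of which requires solving a $3\times3$ linear system.
The same nine cases appear in the uncolored analogue of Jiang, Wang and Zheng \cite{JWZ}.
Here it follows from a two-term recursion and a decomposition of $B_3$ into three cosets.

(C) We keep the outer frame of \cite{J}: the twisted group ring, the statement of the reduction lemma
(which Jiang traces to \cite{M1}), and the induction on the number of strings.
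That induction follows the familiar pattern for Hecke algebras \cite{Jo}.
Multiplying (III) by the half twist is also a step in \cite{J}.

(D) The connection between CPF and the Gassner representation is well known \cite{M2,CE}.
Chen \cite{Ch} used the scalar action of the full twist to obtain one-variable twisting formulas.
Spanning sets built from powers of a central element are a standard tool for Hecke algebras of rank two;
see Chavli \cite{Cha}.

Section~\ref{sec:factor} contains the factorization, and Section~\ref{sec:exist} proves (III$^*$) from Hartley's definition.
Section~\ref{sec:braids} sets up the algebra in which the reduction of Section~\ref{sec:reduction} takes place.
Section~\ref{sec:main} completes the proof.

\section{A factored skein relation for CPF}
\label{sec:factor}

In $B_3$ put $x=\sigma_1^2$, $y=\sigma_2^2$, $\delta=\sigma_1\sigma_2\sigma_1$ and $z=\delta^2$.
Recall that $\sigma_1\delta=\delta\sigma_2$ and $\sigma_2\delta=\delta\sigma_1$.
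The braid $z$ is pure and central, and
\begin{equation}\label{eq:z}
z=(\sigma_2\sigma_1)^3=\sigma_1^2\sigma_2\sigma_1^2\sigma_2=\sigma_1\sigma_2^2\sigma_1\sigma_2^2 .
\end{equation}
The second factor of (III$^*$) is $q(x,y)=[bc]\,x-[ab]\,y+[a/c]$.
Expanding the brackets gives
\begin{equation}\label{eq:q}
q(ab,\,bc)=0,\qquad q\bigl((ab)^{-1},(bc)^{-1}\bigr)=0 .
\end{equation}

\begin{lem}\label{lem:factor}
An invariant that satisfies \textup{(II)} satisfies \textup{(III)} if and only if it satisfies \textup{(III$^*$)}.
\end{lem}

\begin{proof}
Attaching $\delta$ below every braid of a relation is reversible and does not change the top colors,
so it gives an equivalent relation.
The six braids of (III) become, in order, $x$, $zx^{-1}$, $y$, $zy^{-1}$, $z$, $1$.
Thus (III) is equivalent to
\[
q(x,y)+z\,q(x^{-1},y^{-1})=0 .
\]
Modulo (II), the sum $q(x,y)+q(x^{-1},y^{-1})$ equals the sum of the two expressions in \eqref{eq:q}, which is $0$.
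So the displayed relation is equivalent to $(1-z)\,q(x,y)=0$.
\end{proof}

\begin{thm}\label{thm:exist}
CPF satisfies \textup{(III$^*$)}, and hence \textup{(III)}.
\end{thm}

\section{Proof of Theorem~\ref{thm:exist}}
\label{sec:exist}

\subsection{Hartley's definition}

Take a connected diagram of $L$ in which every component has an undercrossing.
Its arcs run from one undercrossing to the next, so they are indexed by the crossings at which they start.
Let $t(\cdot)$ denote color.
At a crossing $P$, let $o=o_P$ be the over-arc, $u'$ the incoming under-arc and $u=u_P$ the outgoing one.
Let $J$ be the Fox Jacobian of the Wirtinger presentation, with all variables squared.
Its row at $P$, written as a linear form in the arcs, is
\[
t(o)^2u+(1-t(u)^2)\,o-u'
\qquad\text{or}\qquad
u+(t(u)^2-1)\,o-t(o)^2u'
\]
according as $P$ is positive or negative.
Choose a crossing $Q$, and let $J^Q$ be $J$ without the row and column of $Q$.
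Then \cite[(2.3), (2.4)]{H} (see also \cite[Section~2]{Ar})
\[
\nabla_L=\frac{\det J^Q}{t(u_Q)^2-1}\;\prod_C t(C)^{\kappa(C)-2w(C)}\;\prod_P t(o_P)^{-1}.
\]
Here $C$ runs over the components, $\kappa(C)$ is the rotation number of $C$,
and $w(C)$ is its winding number about the region lying to the right of both strands at $Q$.

Divide the row of each $P$ by $t(o_P)\,(t(u_P)^2-1)$, and multiply the column of each arc $v$ by $t(v)^2-1$.
The resulting matrix $N$ has rows
\begin{equation}\label{eq:row}
t(o)^{\pm1}(u-o)-t(o)^{\mp1}(u'-o),
\end{equation}
with upper signs at positive crossings.
Hartley's formula becomes
\begin{equation}\label{eq:hartley}
\nabla_L=\varepsilon\det N^Q,
\end{equation}
where $\varepsilon$ depends only on the colors at $Q$ and on the monomial $\prod t(C)^{\kappa(C)-2w(C)}$.

\subsection{The Gassner matrix}

Fix colors $a,b,c$, and let $\beta$ be a positive word in $\sigma_1,\sigma_2$ that represents a pure braid.
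Label the arcs of $\beta$ by points of the affine line $\K$.
For an arc $o$, let $h_o$ be the homothety with center $o$ and ratio $t(o)^{-2}$.
At a positive crossing, \eqref{eq:row} vanishes exactly when
\[
u=h_o(u').
\]
This rule carries the top labels $\mathbf u=(u_1,u_2,u_3)$ to bottom labels $G(\beta)\mathbf u$,
where $G(\beta)$ is a form of the Gassner matrix.
Let $\chi(\beta)$ be the product of the colors $t(o)$ over the crossings of $\beta$.
Both $G$ and $\chi$ are multiplicative, with the order of factors reversed for $G$.
We need three facts.

\emph{The matrix $G(\beta)$ splits.}
It fixes $(1,1,1)$, so it acts on the differences $d(\mathbf u)=(u_1-u_2,\,u_2-u_3)$ by a $2\times2$ matrix $\bar G(\beta)$.
A crossing replaces two neighboring homotheties $(h,h')$ by $(h',h'hh'^{-1})$, which preserves the composite $h'h$.
So the linear form $\varphi(\mathbf u)=h_{u_3}h_{u_2}h_{u_1}(0)$ is invariant.
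Since $\varphi(1,1,1)=1-(abc)^{-2}\ne0$, the pair $(\varphi,d)$ is a coordinate system on $\K^3$.
In these coordinates $G(\beta)=1\oplus\bar G(\beta)$.

\emph{We have $\det\bar G(\beta)=\chi(\beta)^{-2}$.}
Indeed, each crossing contributes $-t(o)^{-2}$, and the number of crossings is even.

\emph{For the word $z=(\sigma_2\sigma_1)^3$, the matrix $\chi(z)\bar G(z)$ is the identity.}
In each block $\sigma_2\sigma_1$ one strand $o$ passes over the other two.
Since $h_o$ fixes $o$, the block applies $h_o$ to all three labels and permutes them cyclically.
Each strand is on top in exactly one block.
Hence $z$ multiplies all differences by $(abc)^{-2}$, while $\chi(z)=(abc)^2$.

\subsection{Dependence on the braid}

\begin{lem}\label{lem:box}
Fix the part of a colored link outside a three-string box, with colors $a,b,c$ at both top and bottom.
There are $\lambda,\mu\in\K$ and a linear function $\ell$ on $2\times2$ matrices such that, for all positive pure words $\beta$,
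\[
\nabla(L_\beta)=\lambda\,\chi(\beta)+\ell\bigl(\chi(\beta)\bar G(\beta)\bigr)+\mu\,\chi(\beta)^{-1}.
\]
\end{lem}

\begin{proof}
By Reidemeister moves, make the diagram outside the box connected, with an undercrossing on every component,
and give each of the three strands a curl just below the box.
Take for $Q$ a further crossing outside the box.
Changing $\beta$ moves each component by a regular homotopy inside the box,
so the factor $\varepsilon$ in \eqref{eq:hartley} does not depend on $\beta$.

Call an arc \emph{inner} if it starts in the box.
Ordered from top to bottom, the rows of the crossings in the box and the columns of the inner arcs
form a triangular block of $N^Q$ with determinant $\chi(\beta)$.
Use these rows to eliminate the inner arcs from all other rows.

Only the rows of the three curls are affected, and the remaining outside rows do not depend on $\beta$.
By \eqref{eq:row}, the row of the $i$-th curl is a fixed multiple of $v_i-v_i'$,
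where $v_i'$ is the arc leaving the box and $v_i$ is the arc starting at the curl.
Up to these fixed multiples, elimination turns the three rows into $\mathbf v-G(\beta)\mathbf u$,
where $\mathbf u$ lists the arcs entering the box.
An invertible row operation, independent of $\beta$, turns them into
\[
\varphi(\mathbf v)-\varphi(\mathbf u),\qquad d(\mathbf v)-\bar G(\beta)\,d(\mathbf u).
\]
Thus $\nabla(L_\beta)/\chi(\beta)$ is a constant times a determinant in which only two rows depend on $\beta$.
That determinant is bilinear and alternating in the two rows, so
\[
\nabla(L_\beta)/\chi(\beta)=\lambda+\ell(\bar G(\beta))+\mu\det\bar G(\beta)
\]
for suitable $\lambda,\ell,\mu$.
Now use $\det\bar G(\beta)=\chi(\beta)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\beta$ be $1$, $x$ or $y$.
The middle term in Lemma~\ref{lem:box} is the same for $z\beta$ as for $\beta$.
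Therefore
\[
\nabla(L_{z\beta})-\nabla(L_\beta)=\lambda'\chi(\beta)+\mu'\chi(\beta)^{-1},
\]
with $\lambda',\mu'$ independent of $\beta$.
Since $\chi(x)=ab$ and $\chi(y)=bc$, the value of $\nabla$ on the left side of (III$^*$) is
\[
\lambda'\,q(ab,bc)+\mu'\,q\bigl((ab)^{-1},(bc)^{-1}\bigr),
\]
which is $0$ by \eqref{eq:q}.
Lemma~\ref{lem:factor} then gives (III).
\end{proof}

\section{Colored braids and the quotient by the relators}
\label{sec:braids}

Let $a_1,\dots,a_n$ be independent variables, with $a_i$ standing for the color in position $i$ at the top of a braid.
Let $R_n$ be $\mathbb Z[a_1^{\pm1},\dots,a_n^{\pm1}]$ with the elements $[a_ia_j]$, $i<j$, inverted.
Any sequence of colors $\tau\in\mathbf T^n$ can be substituted into $C\in R_n$, giving $C(\tau)\in\K$,
because $[tt']\neq0$ even when $t=t'$.

The twisted group ring $R_nB_n$ is the free left $R_n$-module on $B_n$, with the rule
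$\sigma_iC=C'\sigma_i$, where $C'$ is $C$ with $a_i$ and $a_{i+1}$ exchanged.
Pure braids commute with $R_n$.

\begin{defn}
The \emph{relators} are the left side of (II) on any two adjacent strings
and the left side of (III$^*$) on any three adjacent strings, with the corresponding variables $a_i$ as colors.
Let $H_n$ be the quotient of $R_nB_n$ by the two-sided ideal they generate.
\end{defn}

Let $f$ be an invariant of colored links and let $\tau\in\mathbf T^n$.
Color a braid $\beta$ by $\tau$ at the top.
If the bottom colors are again $\tau$, the closure $\wh\beta$ is a colored link, and we put $f_\tau(C\beta)=C(\tau)f(\wh\beta)$.
Otherwise we put $f_\tau(C\beta)=0$.
Extend $f_\tau$ additively to $R_nB_n$.

\begin{lem}\label{lem:descend}
If $f$ satisfies \textup{(II)} and \textup{(III$^*$)}, then $f_\tau$ factors through $H_n$.
\end{lem}

\begin{proof}
The ideal consists of sums of elements $C\alpha\rho\gamma$, with $C\in R_n$, $\alpha,\gamma\in B_n$ and $\rho$ a relator.
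All braids in such an element have the same permutation, so either all of them close up or none does.
In the first case, $f_\tau(C\alpha\rho\gamma)$ is $C(\tau)$ times an instance of the relation $\rho$,
applied in a box between $\alpha$ and $\gamma$.
In both cases it vanishes.
\end{proof}

From now on, ``span'' means left $R_n$-span in $H_n$.
Multiplying the span of a set of braids by a braid, on either side, gives the span of the products.
By (II), any four consecutive powers of $\sigma_i$ span all its powers, and $1,\sigma_i^2$ span all its even powers.

\section{The reduction lemma}
\label{sec:reduction}

\begin{lem}\label{lem:reduction}
For $n\ge2$, the braids $\alpha\sigma_{n-1}^k\gamma$ with $\alpha,\gamma\in B_{n-1}$ and $k\in\{-1,0,1,2\}$ span $H_n$.
\end{lem}

By (II) we may allow all integers $k$.
The essential case is $n=3$, where we write $a,b,c$ for $a_1,a_2,a_3$.

\begin{lem}\label{lem:three}
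Let $M\subset H_3$ be the span of the braids $\sigma_1^i\sigma_2^j\sigma_1^k$, $i,j,k\in\mathbb Z$. Then $M=H_3$.
\end{lem}

\begin{proof}
\emph{Step 1: $zM\subset M$.}
As $z$ is central, it suffices to show that $z\sigma_2^j\in M$ for four consecutive values of $j$.
By \eqref{eq:z},
\[
z\sigma_2^{-2}=\sigma_1\sigma_2^2\sigma_1\in M,\qquad z\sigma_2^{-1}=\sigma_1^2\sigma_2\sigma_1^2\in M .
\]
Multiplying (III$^*$) on the right by $\sigma_2^j$ gives the recursion
\[
(z-1)\,\sigma_2^{j+2}=\frac{[bc]\,\sigma_1^2+[a/c]}{[ab]}\,(z-1)\,\sigma_2^{j}.
\]
So $z\sigma_2^j\in M$ implies $z\sigma_2^{j+2}\in M$, which supplies $j=0$ and $j=1$.

\emph{Step 2: three cosets.}
Let $W$ be the span of the braids $z^k\sigma_1^{2i}\sigma_2^j$ with $k\ge0$ and $i,j\in\mathbb Z$.
It is stable under left multiplication by $\sigma_1^{\pm2}$.
It is also stable under left multiplication by $\sigma_2$, because (II) lets us assume $i\in\{0,1\}$, and \eqref{eq:z} gives
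\[
\sigma_2\cdot\sigma_1^2\sigma_2^j=z\,\sigma_1^{-2}\sigma_2^{j-1}.
\]
By (II), $\sigma_2^{-1}$ is a combination of $\sigma_2$ and $\sigma_2^3$, so it too preserves $W$.
Hence $W$ contains the image of the subgroup $\Gamma=\langle\sigma_1^2,\sigma_2\rangle$.

The pure braid group is generated by $\sigma_1^2$, $\sigma_2^2$ and $\sigma_2\sigma_1^2\sigma_2^{-1}$ \cite[Chapter~1]{B}.
So $\Gamma$ consists of all braids whose first strand ends in the first position.
Sorting braids by the position where that strand ends, we get $B_3=\Gamma\cup\Gamma\sigma_1\cup\Gamma\delta$.
Therefore
\[
H_3=W+W\sigma_1+W\delta .
\]
By Step~1, the first two summands lie in $M$.
So does the third, since $\sigma_2^j\delta=\delta\sigma_1^j=\sigma_1\sigma_2\sigma_1^{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We use induction on $n$, the case $n=2$ being clear.
Let $M_n$ be the span in question.
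It contains $1$ and is stable under left multiplication by $B_{n-1}$.
So it suffices to show that $\sigma_{n-1}^{\pm1}\alpha\sigma_{n-1}^k\gamma\in M_n$ for $\alpha,\gamma\in B_{n-1}$.
By induction we may assume $\alpha=\alpha'\sigma_{n-2}^j\gamma'$ with $\alpha',\gamma'\in B_{n-2}$.
These two braids commute with $\sigma_{n-1}$, so our element is
\[
\alpha'\,\bigl(\sigma_{n-1}^{\pm1}\sigma_{n-2}^j\sigma_{n-1}^k\bigr)\,\gamma'\gamma .
\]
It lies in $M_n$ by Lemma~\ref{lem:three}, applied to the last three strings.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

By Theorem~\ref{thm:exist} and the classical properties recalled in the Introduction, CPF satisfies the five axioms.
Let $f$ be the difference of two invariants that do so.
Then $f$ satisfies (II), (III), (IO) and ($\Phi$), and it vanishes on positive Hopf links.
By Lemma~\ref{lem:factor} it also satisfies (III$^*$).

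Every link is a closed braid (Alexander's theorem, \cite[Theorem~2.1]{B}).
We show by induction on $n$ that $f$ vanishes on all colored closed $n$-braids.

For $n=1$ the link is an unknot $U$, of color $t$ say.
Adding a positive meridian gives a Hopf link, so $[t]f(U)=0$ by ($\Phi$), and $f(U)=0$.

For $n\ge2$, Lemmas~\ref{lem:descend} and~\ref{lem:reduction} reduce us to colored closures of braids
$\alpha\sigma_{n-1}^k\gamma$, with $\alpha,\gamma\in B_{n-1}$ and $k\in\{-1,0,1,2\}$.
Let $L$ be the closure of the $(n-1)$-braid $\gamma\alpha$, with the inherited colors, so that $f(L)=0$ by induction.
The closure of $\alpha\sigma_{n-1}^k\gamma$ is isotopic to $L$ if $k=\pm1$,
to the split union of $L$ and an unknot if $k=0$,
and to $L$ with a positive meridian added if $k=2$.
By (IO) and ($\Phi$), $f$ vanishes in each case.
Hence $f=0$. \qed

\begin{rem}
The uniqueness proof divides only by elements $[tt']$ and by $[t]$, which is a factor of $[t^2]$.
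After localizing, it therefore applies to invariants with values in any $\mathbb Z[\mathbf T^{\pm1}]$-module
on which all the $[tt']$ act injectively.
\end{rem}

\begin{rem}
The argument also gives the Corollary for Knots of \cite{J}:
an invariant of knots is determined by the one-color cases of (II) and (III) together with its value on the unknot.
Put $f_\tau=0$ on braids whose closure is not a knot.
This condition depends only on the permutation, so Lemma~\ref{lem:descend} still holds.
In the induction above, the terms with $k=0$ and $k=2$ then drop out.
\end{rem}

\end{document}
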